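\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bg}{\mathbf g}
\newcommand{\LLL}{\mathcal L}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Zariski pairs and superisolated singularities]
{Zariski pairs with topologically equivalent superisolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the embedded topological type of a superisolated surface singularity does not determine the embedded topological type of its projectivized tangent cone. In each degree $d\ge 7$ prime to $6$, we construct a Zariski multiple, of size exponential in $d$, whose members all give topologically equivalent singularities. We also construct such a pair of irreducible curves. The results hold for L\^e--Yomdin singularities of every order. As a consequence, the outer Lipschitz geometry and the embedded topology of a complex surface germ do not together determine its ambient Lipschitz type.
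\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $C=\{f=0\}$ be a reduced curve of degree $d$ in the complex projective plane, and let $k$ be a positive integer. A \emph{L\^e--Yomdin singularity} of order $k$ over $C$ is a surface germ in $(\C^3,0)$ with an equation
\[
f+f_{d+k}+f_{d+k+1}+\cdots=0,
\]
where $f_j$ is a form of degree $j$ and $f_{d+k}$ vanishes at no singular point of $C$. For $k=1$, these are the \emph{superisolated singularities} of Luengo~\cite{Luengo}. Two surface germs are \emph{topologically equivalent} if a germ of homeomorphism of $(\C^3,0)$ carries one to the other. Up to this equivalence, a L\^e--Yomdin singularity depends only on $C$ and $k$ (see~\cite[Section~4]{ArtalSurvey}). We use the representative
\[
V_k(C):=\{f+\ell^{\,d+k}=0\},
\]
where $\ell$ is a linear form with no zero on $\Sing C$.

Curves $C_1,\dots,C_N$ form a \emph{Zariski $N$-ple} if they have the same combinatorics, that is, the same embedded topology in their regular neighbourhoods, while no two of the pairs $(\P^2,C_i)$ are homeomorphic. Artal Bartolo~\cite{ArtalMemoir} proved that the Jordan form of the monodromy of $V_1(C)$ detects the Alexander polynomial of $C$. Hence a Zariski pair with distinct Alexander polynomials gives inequivalent superisolated singularities, and this disproved a conjecture of Yau.

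Whether \emph{every} Zariski pair gives inequivalent singularities has remained open since then; see the survey~\cite{ArtalSurvey}. The two links are diffeomorphic, and Oka~\cite{Oka} raised the question of extending the diffeomorphism to $S^5$. Eyral and Oka~\cite{EO} proved that, if the singular points of the curves are Newton non-degenerate, then the two germs lie in different components of the $\mu^*$-constant stratum. Eyral, Ishikawa and Oka~\cite[Introduction]{EIO} state the expectation that these germs are in fact topologically inequivalent.

In this paper, we answer the question in the negative. We prove two theorems.

\begin{theorem}\label{thm:main}
Let $d\ge 7$ be prime to $6$, and put $n:=\lfloor (d+1)/7\rfloor$. There exists a Zariski $N$-ple $C_1,\dots,C_N$ of degree $d$ with $N>2^{n-1}$ such that, for each $k\ge 1$, the germs $V_k(C_1),\dots,V_k(C_N)$ are topologically equivalent. The curves have only nodes, ordinary cusps and ordinary triple points.
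\end{theorem}

For $d=7$, the curves are Zariski's two six-cuspidal sextics, each with a general line added. The sextics themselves give inequivalent superisolated singularities by~\cite{ArtalMemoir}, and adding the line removes the difference.

\begin{theorem}\label{thm:irred}
There exists a Zariski pair $C,C'$ of irreducible curves of degree $13$ with $\pi_1(\P^2\setminus C)\not\cong\pi_1(\P^2\setminus C')$ such that $V_k(C)$ and $V_k(C')$ are topologically equivalent for each $k\ge 1$.
\end{theorem}

In both theorems, all singular points of the curves are Newton non-degenerate. Each theorem therefore contradicts the expectation of~\cite{EIO}.

The proofs rest on Theorem~\ref{thm:exchange}. It says that, if we smooth some cusps of a curve of degree prime to $6$, then the topology of the resulting surface germ remembers only how many cusps were smoothed on each component. The reason is that the $d$-fold cyclic covering of the trefoil exterior is a homology circle. Each cusp, smoothed or not, then contributes an orthogonal summand to the Seifert form, and these summands can be permuted. The topology of the plane curve, on the other hand, depends on which cusps were smoothed, as Zariski~\cite{Z1937} discovered.

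Decompositions of Seifert forms were used by Du Bois and Michel~\cite{DM} to find inequivalent plane curve germs with isomorphic Seifert forms. For surfaces, an isometry of Seifert forms must in addition be matched with a diffeomorphism of the links. This principle is due to Saeki~\cite{Saeki}.

Our examples also bear on Lipschitz geometry. Neumann and Pichon~\cite{NP} showed that outer bi-Lipschitz equivalent surface germs in $\C^3$ need not be topologically equivalent. Birbrair and Gabrielov~\cite{BG} found \emph{real} surface germs that are equivalent in both senses but are not ambient bi-Lipschitz equivalent. We obtain complex examples.

\begin{corollary}\label{cor:Lip}
There exist isolated surface singularities $V,V'\subset(\C^3,0)$ of multiplicity $7$ that are topologically equivalent and outer bi-Lipschitz equivalent, but such that no bi-Lipschitz homeomorphism of $(\C^3,0)$ maps $V$ to $V'$.
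\end{corollary}

Our method gives no information on Zariski pairs of sextics. Moreover, the curves of Theorem~\ref{thm:irred} have one non-simple singular point, and we do not know an example that is irreducible and has only simple singularities.

Section~\ref{sec:books} collects what we need on open books. In Section~\ref{sec:normal}, we state Theorem~\ref{thm:exchange} and bring the Milnor fibrations into a normal form. Section~\ref{sec:exchange} completes the proof of that theorem. The curves are constructed in Section~\ref{sec:proofs}. Homology has integer coefficients unless others are indicated.

\section{Open books}\label{sec:books}
\subsection{Admissible functions}
\begin{definition}
A smooth complex-valued function $\Psi$ on a manifold is \emph{admissible} at a point $x$ if
\[
\operatorname{Im} D_x\Psi+\R\,\Psi(x)=\C,
\]
where $\operatorname{Im} D_x\Psi$ is the image of the differential. It is \emph{admissible} if this holds at every point.
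\end{definition}

Thus $\Psi$ is admissible if and only if $0$ is a regular value and $\arg\Psi$ has no critical point. On a compact set, the condition is open in the $C^1$-topology. An admissible function on the unit sphere $S^5\subset\C^3$ defines an open book with binding and page
\[
K:=\Psi^{-1}(0),\qquad F:=\Psi^{-1}([0,\infty)).
\]
Multiplication by a positive function changes neither admissibility nor the open book.

By Milnor~\cite{Milnor}, the function $f+\delta\ell^{\,d+k}$ on $S^5$ is admissible for small $\delta>0$. It defines the Milnor open book of $V_k(C)$ on the sphere of radius $\delta^{1/k}$. The page is simply connected, the binding is connected, and the germ $(\C^3,V_k(C))$ is homeomorphic to the cone over $(S^5,K)$.

\begin{lemma}\label{lem:isotopy}
The members of a smooth path $\Psi_s$ of admissible functions on $S^5$ define isotopic open books.
\end{lemma}
\begin{proof}
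The bundle map $TS^5\oplus\R\to\C$ given by $(\xi,c)\mapsto D\Psi_s(\xi)-c\Psi_s$ is surjective. Hence there exist smooth families of vector fields $\xi_s$ and real functions $c_s$ with $\partial_s\Psi_s+D\Psi_s(\xi_s)=c_s\Psi_s$. The flow of $\xi_s$ pulls $\Psi_s$ back to a positive multiple of $\Psi_0$.
\end{proof}

Let $\pi\colon S^5\to\P^2$ be the Hopf map. We regard functions on $\P^2$ as functions on $S^5$, and $|\ell|$ as a function on $\P^2$. By means of $\pi$ and $\theta:=\arg\ell$, we identify $\{\ell\ne0\}\subset S^5$ with $\C^2\times S^1$.

\begin{lemma}\label{lem:admissible}
{\rm (1)} Let $g$ be a holomorphic function on an open set $U\subset\C^2$ that has no critical value $c$ with $\delta\le|c|\le(1+k/d)\delta$. Then $e^{id\theta}(g+\delta e^{ik\theta})$ is admissible on $U\times S^1$.

{\rm (2)} Let $\rho\colon\P^2\to[0,\infty)$ be smooth and positive on $\Sing C$. For all small $\delta>0$, the function $f+\delta\rho\,\ell^{\,d+k}$ is admissible on $S^5$, and its open book is isotopic to the Milnor open book of $V_k(C)$.
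\end{lemma}
\begin{proof}
Consider $\Psi=e^{id\theta}\psi$ with $\psi=g+\delta\rho_1e^{ik\theta}$, where $\rho_1$ is a positive function on $U$. At a point where $\psi\ne0$, we put $w:=\delta\rho_1e^{ik\theta}/\psi$. Then
\[
\partial_\theta\arg\Psi=d+k\operatorname{Re}w,\qquad |g|=\delta\rho_1\,|1-1/w|.
\]
If $\Psi$ is not admissible at a point, then $\psi=0$ or $\operatorname{Re}w=-d/k$ there. In both cases we obtain
\begin{equation}\label{eq:annulus}
\delta\rho_1\le|g|\le(1+k/d)\,\delta\rho_1 .
\end{equation}
Moreover, the differential $Dg+\delta e^{ik\theta}D\rho_1$ of $\psi$ along $U$ is not surjective at that point. With $\rho_1=1$, this proves (1).

For (2), we put $\rho^s:=1-s+s\rho$. By Lemma~\ref{lem:isotopy}, it suffices to show that $f+\delta\rho^s\ell^{\,d+k}$ is admissible for all $s\in[0,1]$ when $\delta$ is small. Near a singular point of $C$, this function is a positive multiple of $\Psi$ above, with $g=f/\ell^d$ and $\rho_1=\rho^s|\ell|^k$. The {\L}ojasiewicz inequality gives $|Dg|\ge c|g|^{\nu}$ on a neighbourhood of the point, with $c>0$ and $\nu<1$. Under~\eqref{eq:annulus}, we therefore have $|Dg|>\delta|D\rho_1|$ for small $\delta$, uniformly in $s$. So the function is admissible over this neighbourhood. Over the complement of these neighbourhoods, $f$ itself is admissible, and we conclude by openness.
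\end{proof}

\subsection{A criterion for equivalence}
Consider an open book on $S^5$ with simply connected page $F$ and connected binding $K$. The \emph{Seifert form} $L(x,y)$ on $H_2(F)$ is the linking number of $x$ with the positive push-off of $y$. The intersection pairing identifies $H_2(F,K)$ with $\Hom(H_2(F),\Z)$. The page has a unique spin structure. Its restriction to $K$ is the spin structure induced from $S^5$ by the normal framing $D\Psi$.

Let $F'$ and $K'$ come from a second such open book. For an isomorphism $\Lambda\colon H_2(F)\to H_2(F')$, we define $\Lambda^\dagger\colon H_2(F,K)\to H_2(F',K')$ by $\Lambda^\dagger z\cdot\Lambda x=z\cdot x$. The next proposition is a topological form of Saeki's criterion~\cite{Saeki}. We derive it from theorems of Boyer and of Orson and Powell.

\begin{proposition}\label{prop:criterion}
Suppose that an isomorphism $\Lambda\colon H_2(F)\to H_2(F')$ and an orientation-preserving diffeomorphism $\phi\colon K\to K'$ satisfy the following:
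\begin{enumerate}[{\rm (i)}]
\item $\Lambda$ preserves the Seifert forms,
\item $\partial\circ\Lambda^\dagger=\phi_*\circ\partial$ as maps $H_2(F,K)\to H_1(K')$, and
\item $\phi$ preserves the spin structures.
\end{enumerate}
Then $(S^5,K)$ and $(S^5,K')$ are homeomorphic.
\end{proposition}
\begin{proof}
By (i), the map $\Lambda$ preserves the intersection forms. Consider the diagram
\[
\begin{array}{ccccccc}
H_2(K)&\to&H_2(F)&\to&H_2(F,K)&\to&H_1(K)\\
\downarrow\rlap{$\scriptstyle\phi_*$}&&\downarrow\rlap{$\scriptstyle\Lambda$}&&\downarrow\rlap{$\scriptstyle\Lambda^\dagger$}&&\downarrow\rlap{$\scriptstyle\phi_*$}\\
H_2(K')&\to&H_2(F')&\to&H_2(F',K')&\to&H_1(K').
\end{array}
\]
The middle square commutes, and so does the right square by (ii). The left square commutes because it is the transpose of the right one under Poincar\'e duality. By (iii), the manifold $F\cup_\phi(-F')$ is spin.

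Boyer's theorem~\cite[Theorem~0.7 and Proposition~0.8]{Boyer} applies to compact, oriented, simply connected $4$-manifolds with connected boundaries, even intersection forms and equal Kirby--Siebenmann invariants. It says that a boundary homeomorphism $\phi$ and an isometry $\Lambda$ that make this diagram commute are induced by a homeomorphism if $F\cup_\phi(-F')$ is spin. Our pages are smooth and spin. Hence we obtain a homeomorphism $G\colon F\to F'$ with $G|_K=\phi$ and $G_*=\Lambda$.

Let $h$ and $h'$ be the monodromies, chosen to fix the boundaries pointwise. The variation $\var_h\colon H_2(F,K)\to H_2(F)$ sends a relative cycle $z$ to $h(z)-z$. The form $L$ is unimodular, and $L(\var_hz,x)=z\cdot x$ up to a universal sign (see~\cite[Section~2]{AGV}). Therefore $GhG^{-1}$ and $h'$ have the same variation.

By~\cite[Theorem~A]{OP}, two homeomorphisms of a compact simply connected $4$-manifold with non-empty connected boundary, both fixing the boundary pointwise, are isotopic relative to the boundary if their variations agree. So $GhG^{-1}$ and $h'$ are isotopic relative to $K'$, and the two open books are homeomorphic.
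\end{proof}

\section{Smoothing cusps}\label{sec:normal}
Let $C_0=\{f_0=0\}$ be a reduced curve of degree $d$, and let $P$ be a set of ordinary cusps of $C_0$. Let $f_t$ be a holomorphic family of forms of degree $d$ over a ball $T$ centred at $0$, and put $C_t:=\{f_t=0\}$. We assume that the family is \emph{equisingular outside $P$}: near each $q\in\Sing C_0\setminus P$, the curve $C_t$ has a singular point with the same Milnor number as $(C_0,q)$.

For $S\subset P$, let $T_S$ be the set of $t\in T$ such that $C_t$ has a cusp near each point of $S$ and is smooth near each point of $P\setminus S$.

\begin{theorem}\label{thm:exchange}
Suppose that $d$ is prime to $6$. After shrinking $T$, the following holds. Let $S$ and $S'$ be subsets of $P$ with $|S\cap\Gamma|=|S'\cap\Gamma|$ for every irreducible component $\Gamma$ of $C_0$. Then $V_k(C_t)$ and $V_k(C_{t'})$ are topologically equivalent for all $t\in T_S$, $t'\in T_{S'}$ and $k\ge1$.
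\end{theorem}

We first construct a model of the Milnor open book that depends on $t\in T_S$ only through $S$. This step does not use the hypothesis on $d$.

We choose $\ell$ without zeros on $\Sing C_0$, and put $g_t:=f_t/\ell^d$. Around the points $q\in\Sing C_0$, we choose disjoint closed Milnor balls $B_q\subset\{\ell\ne0\}$ such that $q$ is the only critical point of $g_0$ in $B_q$. For $p\in P$, we take $B_p=\iota_p(B)$. Here $B\subset\C^2$ is a small round ball independent of $p$, and $\iota_p$ is a holomorphic embedding of a neighbourhood of $B$ with
\[
g_0\circ\iota_p=u^2+v^3.
\]
For $\lambda\in\C^2$, we put $\gamma_\lambda:=u^2+v^3+\lambda_1v+\lambda_2$. This unfolding is versal for right equivalence. Hence, if $B$ and $T$ are small, we have
\begin{equation}\label{eq:versal}
g_t\circ\iota_p=\gamma_{\lambda_p(t)}\circ\psi_{p,t}.
\end{equation}
Here $\lambda_p\colon T\to\C^2$ is holomorphic with $\lambda_p(0)=0$, and $\psi_{p,t}\colon B\to\C^2$ is a holomorphic family of embeddings such that $\psi_{p,0}$ is the inclusion.

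Let $B'_q\subset B_q$ be the concentric ball of half the radius. We choose a smooth function $\chi\colon\P^2\to[0,1]$ that is supported in $\bigcup\Int B_q$, equals $1$ on each $B'_q$, and is such that $\chi\circ\iota_p$ is independent of $p\in P$. We also choose a smooth positive function $r$ on $\P^2$ that equals $|\ell|^{-d}$ near each $B_q$. We put
\[
N_q:=\pi^{-1}(B_q)=B_q\times S^1.
\]
For a collection $\bg=(g^q)$ of holomorphic functions on the balls $B_q$, we define a smooth function on $S^5$ by
\[
\Psi[\bg,\delta]:=
\begin{cases}
e^{id\theta}\bigl((1-\chi)g_0+\chi\,(g^q+\delta e^{ik\theta})\bigr)&\text{on } N_q,\\
rf_0&\text{outside }\bigcup N_q.
\end{cases}
\]
Given $\tau\ne0$ and $S\subset P$, let $\bg_S$ be the collection with $g^q=g_0+\tau$ for $q\in P\setminus S$, and $g^q=g_0$ for all other $q$.

\begin{proposition}\label{prop:normal}
If $\tau$ and $T$ are small, then the following holds for all $S\subset P$, $t\in T_S$ and $k\ge 1$. For every sufficiently small $\delta>0$, the function $\Psi[\bg_S,\delta]$ is admissible, and its open book is isotopic to the Milnor open book of $V_k(C_t)$.
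\end{proposition}
\begin{proof}
The function $rf_0$ is admissible on the compact set $Z:=S^5\setminus\bigcup\pi^{-1}(\Int B'_q)$. Let $\mathcal U$ be an open ball around $rf_0$, for the $C^1$-norm on $Z$, that consists of functions admissible on $Z$. We call $\bg$ \emph{small} if $\Psi[\bg,0]|_Z\in\mathcal U$. This is a separate condition on each $g^q$, and it does not involve $k$.

We choose a ball $\Omega\subset\C^2$ around $0$ and shrink $T$ so that the following hold for all $t\in T$:
\begin{itemize}
\item $rf_t|_Z\in\mathcal U$, and $\Sing C_t\subset\bigcup\Int B'_q$;
\item $\lambda_p(t)\in\Omega$, and the critical points of $\gamma_{\lambda_p(t)}$ lie in $\psi_{p,t}(B)$;
\item the functions $g_t|_{B_q}$ and $\gamma_\lambda\circ\psi_{p,t}\circ\iota_p^{-1}$, for $\lambda\in\Omega$, are small;
\item for $q\notin P$, the only critical value of $g_t$ on $B_q$ is $0$.
\end{itemize}
The last condition follows from equisingularity and the conservation of the total Milnor number. We take $\tau\neq 0$ with $(0,\tau)\in\Omega$.

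Let $t\in T_S$, and put $\bg_t:=(g_t|_{B_q})$. By Lemma~\ref{lem:admissible}\,(2) with $\rho=\chi|\ell|^{-k}$, the Milnor open book is isotopic to that of
\[
rf_t+\delta\chi e^{i(d+k)\theta}.
\]
This function agrees with $\Psi[\bg_t,\delta]$ outside $Z$, and both restrict to elements of $\mathcal U$ when $\delta$ is small. So the segment joining them consists of admissible functions.

Next we join $\bg_t$ to $\bg_S$ by a path of small collections. For $q\notin P$, we use $g_{st}$, where $s$ runs from $1$ to $0$. For $p\in P$, we first replace $\psi_{p,t}$ in~\eqref{eq:versal} by $\psi_{p,st}$, keeping $\lambda_p(t)$ fixed. If $p\in S$, then $\lambda_p(t)=0$, and we have arrived at $g_0$. If $p\notin S$, then $\lambda_p(t)$ lies in the connected set $\Omega\setminus\{4\lambda_1^3+27\lambda_2^2=0\}$, and we move it to $(0,\tau)$ inside this set.

Along this path, the non-zero critical values of the functions $g^q$ stay bounded away from $0$. Hence, for small $\delta$, all the functions $\Psi[\bg,\delta]$ on the path are admissible: outside $Z$ by Lemma~\ref{lem:admissible}\,(1), and on $Z$ because they lie in $\mathcal U$. Now we apply Lemma~\ref{lem:isotopy}.
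\end{proof}

\section{Exchanging cusps}\label{sec:exchange}
In this section, $d$ is prime to $6$, and $S,S',t,t',k$ are as in Theorem~\ref{thm:exchange}. We fix $\delta$ so small that Proposition~\ref{prop:normal} applies to both $t$ and $t'$. We put $\Psi:=\Psi[\bg_S,\delta]$ and $\Psi':=\Psi[\bg_{S'},\delta]$, and denote the pages and bindings by $F,F'$ and $K,K'$.

Let $\sigma$ be a permutation of $P$ that preserves each set $P\cap\Gamma$ and maps $S$ to $S'$. The orientation-preserving diffeomorphisms
\[
j_p:=(\iota_{\sigma(p)}\circ\iota_p^{-1})\times\mathrm{id}\colon N_p\to N_{\sigma(p)}
\]
satisfy $\Psi'\circ j_p=\Psi$. Outside $\bigcup_{p\in P}\Int N_p$, we have $\Psi'=\Psi$.

\subsection{Seifert forms}
We put
\[
F^0:=F\setminus\bigcup_{p\in P}\Int N_p,\qquad F^p:=F\cap N_p,\qquad M_p:=F\cap\partial N_p,
\]
and $K^0:=K\cap F^0$, $K^p:=K\cap F^p$. The pieces $F^0$ and $K^0$ are the same for $\Psi$ and $\Psi'$.

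The restriction of $\Psi$ to $\partial N_p\cong\partial B\times S^1$ is the admissible function $e^{id\theta}(u^2+v^3)$. Hence $F$ and $K$ are transverse to $\partial N_p$. The boundary of $M_p$ is the torus $\kappa_p\times S^1$, where $\kappa_p:=C_0\cap\partial B_p$ is a trefoil.

\begin{lemma}\label{lem:circle}
The map $\theta\colon M_p\to S^1$ induces an isomorphism on homology.
\end{lemma}
\begin{proof}
This map is a fibration. Its fibre over $\theta$ is the page $\Sigma$ of the trefoil on which $u^2+v^3$ has argument $-d\theta$. So its monodromy on $H_1(\Sigma)\cong\Z^2$ is $m^{-d}$, where $m$ is the monodromy of the trefoil. We have $m^2-m+1=0$. Hence $m^6=1$, and $m-1=m^2$ is invertible over $\Z$. Since $d\equiv\pm1\bmod 6$, the map $m^{-d}-1$ is invertible too. The assertion follows from the Wang sequence.
\end{proof}

\begin{lemma}\label{lem:split}
The following hold for $F$, and likewise for $F'$.
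\begin{enumerate}[{\rm (1)}]
\item We have $H_2(F)=H_2(F^0)\oplus\bigoplus_{p}H_2(F^p)$.
\item The group $H_2(F,K)$ is generated by the images of $H_2(F^0,K^0)$ and of the groups $H_2(F^p,K^p)$.
\item The class of $\kappa_p\times\{\mathrm{pt}\}$ in $H_1(K)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:circle}, we have $H_2(M_p)=0$. Moreover $H_1(M_p)\to H_1(F^p)$ is injective, because $\theta$ extends to $F^p$. So (1) follows from the Mayer--Vietoris sequence. Since $H_1(M_p,\partial M_p)\cong H^2(M_p)=0$, the relative Mayer--Vietoris sequence gives (2).

A fibre $\Sigma\subset M_p$ is a relative cycle of $(F,K)$ with boundary $\kappa_p\times\{\mathrm{pt}\}$. By (1), every class in $H_2(F)$ has a representative disjoint from $M_p$. Hence $[\Sigma]=0$ in $H_2(F,K)=\Hom(H_2(F),\Z)$, which proves (3).
\end{proof}

We define $\Lambda\colon H_2(F)\to H_2(F')$ to be the identity on $H_2(F^0)$ and $j_{p*}$ on $H_2(F^p)$.

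\begin{proposition}\label{prop:Seifert}
The isomorphism $\Lambda$ preserves the Seifert forms.
\end{proposition}
\begin{proof}
Since $H_2(N_p)=0$, a $2$-cycle in $\Int N_p$ bounds a chain in $\Int N_p$. Its linking number with any $2$-cycle outside $N_p$ is therefore zero. Hence the decomposition in Lemma~\ref{lem:split}\,(1) is orthogonal on both sides for $L$. For the same reason, the restriction of $L$ to $H_2(F^p)$ is computed inside the oriented manifold $N_p$, and so it is preserved by $j_p$. On $H_2(F^0)$, the two forms are given by linking numbers of the same cycles in $S^5$.
\end{proof}

\subsection{Links}
Over the complement of the balls $B_q$, both $K$ and $K'$ coincide with $\pi^{-1}(C_0)$. Let $\Gamma$ be a component of $C_0$ that meets $P$. Removing from $\Gamma$ the line $\{\ell=0\}$ and the balls $B_q$ with $q\notin P$, we obtain a connected topological surface. In it, we choose a closed disc $\Delta_\Gamma$ with smooth boundary whose interior contains the discs $C_0\cap B_p$ for all $p\in P\cap\Gamma$. We put
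\[
\Delta^\circ_\Gamma:=\Delta_\Gamma\setminus\bigcup_p\Int B_p,\qquad W_\Gamma:=\pi^{-1}(\Delta^\circ_\Gamma)=\Delta^\circ_\Gamma\times S^1.
\]
Let $R$ be the closure of $K^0\setminus\bigcup W_\Gamma$.

The surface $\Delta^\circ_\Gamma$ is a disc with holes bounded by the curves $\kappa_p$. So $H_1(W_\Gamma)$ is generated by the classes of the $\kappa_p\times\{\mathrm{pt}\}$ and of the factor $S^1$. There is an orientation-preserving diffeomorphism $\beta_\Gamma$ of $\Delta^\circ_\Gamma$ that is the identity near $\partial\Delta_\Gamma$ and equals $\iota_{\sigma(p)}\circ\iota_p^{-1}$ near each $\kappa_p$. We define an orientation-preserving diffeomorphism $\phi\colon K\to K'$ by
\[
\phi:=j_p\ \text{ on } K^p,\qquad \phi:=\beta_\Gamma\times\mathrm{id}\ \text{ on } W_\Gamma,\qquad \phi:=\mathrm{id}\ \text{ on } R.
\]

\begin{proposition}\label{prop:compatible}
We have $\partial\circ\Lambda^\dagger=\phi_*\circ\partial$.
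\end{proposition}
\begin{proof}
We check this on the generators given by Lemma~\ref{lem:split}\,(2). A relative cycle in one piece of $F$ is disjoint from the cycles in the interiors of the other pieces. Hence $\Lambda^\dagger z=j_{p*}z$ for $z\in H_2(F^p,K^p)$, and the equality holds for these classes.

Likewise, $\Lambda^\dagger z=z$ for $z\in H_2(F^0,K^0)$. So it remains to show that $\phi(c)$ is homologous to $c$ in $K'$ for every $1$-cycle $c$ in $K^0$. After subdivision, we write $c=c_R+\sum c_\Gamma$, where $c_R$ is a chain in $R$ and $c_\Gamma$ is a chain in $W_\Gamma$. The boundary of $c_\Gamma$ lies in $R$ and is fixed by $\phi$. Hence $\phi(c_\Gamma)-c_\Gamma$ is a cycle in $W_\Gamma$. Its image in $H_1(S^1)$ is zero, because $\phi$ preserves $\theta$. It is therefore homologous to a combination of the curves $\kappa_p\times\{\mathrm{pt}\}$, and these vanish in $H_1(K')$ by Lemma~\ref{lem:split}\,(3).
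\end{proof}

\begin{proposition}\label{prop:spin}
The diffeomorphism $\phi$ preserves the spin structures.
\end{proposition}
\begin{proof}
Let $\varepsilon\in\Hom(H_1(K),\Z/2)$ be the difference between the spin structure of $K$ and the pull-back of that of $K'$. It vanishes on $H_1(R)$, because $\Psi=\Psi'$ near $R$.

Any two orientation-preserving embeddings of a ball in $\C^2$ are isotopic. So $j_p$ is isotopic in $\C^2\times S^1\subset S^5$ to the inclusion of $N_p$, and hence it preserves the spin structure coming from $S^5$. It also preserves the framings, because $\Psi'\circ j_p=\Psi$. Thus $\varepsilon$ vanishes on $H_1(K^p)$.

The pieces $R$, $W_\Gamma$ and $K^p$ are glued along tori, each of which separates $K$. Hence $H_1(K)$ is generated by the first homology groups of the pieces. Since $H_1(W_\Gamma)$ is generated by cycles in the tori $\kappa_p\times S^1\subset K^p$, we conclude that $\varepsilon=0$.
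\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
By Proposition~\ref{prop:normal}, the pairs $(S^5,K)$ and $(S^5,K')$ are the embedded links of $V_k(C_t)$ and $V_k(C_{t'})$, and the pages are simply connected. Propositions~\ref{prop:Seifert}, \ref{prop:compatible} and~\ref{prop:spin} verify the hypotheses of Proposition~\ref{prop:criterion}. Hence the two pairs are homeomorphic, and so are the cones over them.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Unions of sextics and lines}\label{subsec:sextics}
Let $Q$ be an irreducible sextic whose singular points are exactly six ordinary cusps. We call $Q$ \emph{special} if $\pi_1(\P^2\setminus Q)$ maps onto the symmetric group $\mathfrak S_3$. We use two classical facts.
\begin{itemize}
\item The sextic $Q$ is special if and only if its cusps lie on a conic~\cite{Z1929}.
\item If the singular points of an irreducible curve of degree $m$ are ordinary cusps and their number is less than $3m$, then any subset of them can be smoothed by an arbitrarily small deformation that keeps the others (see~\cite[Chapter~4]{GLS}).
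\end{itemize}

Following Zariski~\cite{Z1937}, we start from the dual curve of a smooth cubic. The dual of the Fermat cubic is
\[
Q_0\colon\ (x^3+y^3-z^3)^2-4(xy)^3=0.
\]
It has nine cusps, three on each coordinate line. A general small change of the cubic $x^3+y^3-z^3$ and of the conic $xy$ in this equation gives a special sextic, which keeps the six cusps on $xy=0$.

Now take three cusps on $x=0$, two on $y=0$ and one on $z=0$. These six points lie on no conic. Indeed, such a conic would contain the line $x=0$, and the other three points are not collinear. Lying on no conic is an open condition. Smoothing the remaining three cusps therefore gives non-special sextics arbitrarily close to $Q_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_1,\dots,Q_n$ be the images of $Q_0$ under general projective transformations. For $1\le i<n$, we choose a point $o_i\in Q_i\cap Q_{i+1}$ and a general line $l_i$ through $o_i$. Let $C_0$ be the union of the $Q_i$, the $l_i$, and $d+1-7n$ general lines. This curve has degree $d$. Its singular points are the set $P$ of the $9n$ cusps, the ordinary triple points $o_i$, and nodes.

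We let the equations of the sextics vary freely. The transverse intersection point $o_i$ then moves holomorphically. We let $l_i$ move as the line joining $o_i$ to a second, fixed point, and we keep the other lines fixed. This family is equisingular outside $P$.

For each subset $I\subset\{1,\dots,n\}$, we choose a member $C_I$ close to $C_0$ in which every sextic has exactly six cusps, and in which the $i$th sextic is special if and only if $i\in I$. All the $C_I$ have the same combinatorics. By Theorem~\ref{thm:exchange}, for each $k$, all the germs $V_k(C_I)$ are topologically equivalent.

A homeomorphism $(\P^2,C_I)\to(\P^2,C_J)$ maps components to components, and hence sextics to sextics. It preserves the property of being special. Two sextics pass through a common triple point if and only if their indices are consecutive. Hence the induced permutation of the indices is the identity or the reversal $i\mapsto n+1-i$, and it maps $I$ to $J$. The number of subsets modulo the reversal is
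\[
N=(2^n+2^{\lceil n/2\rceil})/2>2^{n-1}.
\]
Choosing one subset from each orbit, we obtain a Zariski $N$-ple.
\end{proof}

\subsection{Irreducible curves}
We use affine coordinates $(x,y)$, with the line $z=0$ at infinity. For a general constant $\alpha$, we put
\[
a:=y^2+2x^3y+x^9-\alpha x^4-1,\qquad b:=x^6+1,\qquad g:=a^2-b^3.
\]
Let $\LLL$ be the vector space spanned by the monomials $x^iy^j$ with
\[
i+j\le13,\qquad 2i+9j\le36,\qquad i+3j\le15.
\]
Expanding $g$, we see that $g\in\LLL$, that $g$ contains the terms $y^4$, $2x^9y^2$ and $4x^{12}y$, and that its form of highest degree is $x^{12}(4y-2\alpha x)$. Let $C^*$ be the projective curve of degree $13$ defined by $g$.

\begin{lemma}\label{lem:Cstar}
{\rm (1)} The singular points of $C^*$ are twelve ordinary cusps $p_1,\dots,p_{12}$ given by $a=b=0$, a tacnode at the origin $o$, and the point $q=(0:1:0)$. The last is Newton non-degenerate, and the members of $\LLL$ near $g$ are equisingular at $q$.

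{\rm (2)} The curve $C^*$ is irreducible.

{\rm (3)} The space $\LLL$ induces a simultaneous versal deformation of the singular points $o,p_1,\dots,p_{12}$.
\end{lemma}
\begin{proof}
We put $Y:=y+x^3$ and $e:=1+\alpha x^4+x^6-x^9$. Then
\[
a=Y^2-e,\qquad g=Y^4-2eY^2+(e^2-b^3),\qquad \partial g/\partial Y=4Ya.
\]
For general $\alpha$, the polynomials $e$ and $b$ have no common root. Hence $a=0$ and $b=0$ meet transversely at twelve affine points, and these are ordinary cusps of $C^*$.

Any other affine singular point has $Y=0$ and lies over a multiple root of $e^2-b^3=2\alpha x^4+O(x^6)$. The root $x=0$ gives a tacnode. A multiple root $x\ne0$ would make $\alpha$ a critical value of the algebraic function $(\pm b^{3/2}-1-x^6+x^9)/x^4$, which is not the case for general $\alpha$.

The point at infinity with $4y=2\alpha x$ is smooth. In the local coordinates $(x,z)$ at $q$, the monomial $x^iy^j$ becomes $x^iz^{13-i-j}$. By the inequalities defining $\LLL$, every member of $\LLL$ near $g$ has the Newton boundary with vertices $z^9$, $x^9z^2$, $x^{12}$. Neither edge has an interior lattice point, so the germ is non-degenerate and its Milnor number is constant. This proves (1).

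At $q$ there are two branches, with leading terms $z^7+2x^9$ and $z^2+2x^3$. Their intersection number is $18$. The two branches at $o$ have intersection number $2$. If $C^*$ were a union of curves of degrees $m$ and $13-m$, then $m(13-m)$ would be $2$, $18$ or $20$. This is impossible, which proves (2).

For (3), we have to show that $\LLL$ maps onto the sum of the Tjurina algebras. The sum over the cusps is $\C[x,y]/(a,b^2)$. It is spanned by the monomials $x^iy^j$ with $i\le11$ and $j\le1$, and these lie in $\LLL$. The Tjurina algebra at $o$ is $\C[x,Y]/(Y,x^3)$. It is spanned by $a$, $xa$ and $x^2a$, which lie in $\LLL$ and vanish in $\C[x,y]/(a,b^2)$.
\end{proof}

We put $G:=\pi_1(\P^2\setminus C^*)$. For a singular point $p$ with Milnor ball $B_p$, we put $G_p:=\pi_1(B_p\setminus C^*)\cong\pi_1(\partial B_p\setminus C^*)$. Let $G_p^0$ be the kernel of the total linking number $G_p\to\Z$, and let $H_p$ be the normal closure of the image of $G_p^0$ in $G$.

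\begin{lemma}\label{lem:A5}
There exists a homomorphism from $G$ to the alternating group $\mathfrak A_5$ that is trivial on $H_o$ and non-trivial on $H_{p_1}$.
\end{lemma}
\begin{proof}
After homogenization, we have $a^2-b^3=z^5g$. All common zeros of $a$ and $b$ in $\P^2$ lie on $C^*$. Hence
\[
J:=b^3/(b^3-a^2)\colon\ \P^2\setminus C^*\to\P^1
\]
is a morphism. Its fibres over $0$, $1$ and $\infty$ are divisible by $3$, $2$ and $5$, respectively. Consider the icosahedral covering $\P^1\to\P^1$, which has group $\mathfrak A_5$ and these ramification indices. Its normalized pull-back by $J$ is unramified, and so it defines a homomorphism $G\to\mathfrak A_5$.

Near $o$, we have $1/J=-g/b^3$, where $b$ is a unit. So the homomorphism factors on $G_o$ through the winding number of $g$, and it is trivial on $H_o$.

At $p_1$, the functions $a$ and $b$ are local coordinates, and they identify $G_{p_1}$ with the fundamental group of $\C^2\setminus\{a^2=b^3\}$. The function $J$ maps this space onto $\C$ with connected fibres. Hence the covering is connected over it, and $G_{p_1}$ maps onto $\mathfrak A_5$. Since $\mathfrak A_5$ is not cyclic, the image of $G^0_{p_1}$ is non-trivial.
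\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
By Lemma~\ref{lem:Cstar}, there is a curve $C_0$ in $\LLL$, close to $C^*$, in which the tacnode has become a cusp $p_0$ and the twelve cusps persist. We keep the names $p_i$ and put $P:=\{p_0,\dots,p_{12}\}$. Arbitrarily close to $C_0$ in $\LLL$, there is a curve $C$ in which only $p_0$ is smoothed, and a curve $C'$ in which only $p_1$ is smoothed.

Both curves are irreducible, because they are close to $C^*$. Both have twelve cusps and one further singular point of the type of $(C^*,q)$, so they have the same combinatorics. By Theorem~\ref{thm:exchange}, the germs $V_k(C)$ and $V_k(C')$ are topologically equivalent for each $k$.

We compare the fundamental groups. The topology of $C$ differs from that of $C^*$ only in $B_o$, and the topology of $C'$ differs only in $B_o$ and $B_{p_1}$. In each of these three cases, the deformed curve is given in suitable coordinates by $u^2=\varphi(v)$, where $\varphi$ is a polynomial with small roots, at least one of which is simple. We apply the Zariski--van Kampen method to the projection $v$. The group of the complement in the ball is generated by two meridians, and the simple root identifies them. So this group is $\Z$, and the group of the complement in the boundary sphere maps onto it by the total linking number. By van Kampen's theorem,
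\[
\pi_1(\P^2\setminus C)\cong G/H_o,\qquad \pi_1(\P^2\setminus C')\cong G/H_oH_{p_1}.
\]
These groups have finitely many homomorphisms to $\mathfrak A_5$. By Lemma~\ref{lem:A5}, the first has strictly more than the second. Hence they are not isomorphic.
\end{proof}

\subsection{Lipschitz geometry}
\begin{proof}[Proof of Corollary~\ref{cor:Lip}]
Let $C$ and $C'$ be the two curves of degree $7$ from Section~\ref{subsec:sextics}, where $C$ contains the special sextic. We put $V:=V_1(C)$ and $V':=V_1(C')$, with $\ell$ general. These germs are topologically equivalent.

Suppose that a bi-Lipschitz homeomorphism $\Phi$ of $(\C^3,0)$ maps $V$ to $V'$. As in~\cite{Sampaio}, a subsequence of the maps $x\mapsto m\Phi(x/m)$ converges to a bi-Lipschitz homeomorphism of $\C^3$, which maps the cone over $C$ onto the cone over $C'$. It maps irreducible components to irreducible components (see~\cite[Appendix]{GL}). For a plane curve $Q$, the fundamental group of the complement of its cone is a central extension of $\pi_1(\P^2\setminus Q)$. Since $\mathfrak S_3$ has trivial centre, one of these two groups maps onto $\mathfrak S_3$ if and only if the other does. This happens for a component of $C$ and for no component of $C'$, which is a contradiction.

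For the outer bi-Lipschitz equivalence, we follow the argument of Neumann and Pichon~\cite{NP}. Let $\widetilde V$ and $\widetilde V'$ be the strict transforms under the blowing-up of the origin, and let $E$ be the exceptional plane. In the chart with coordinates $(\xi,s)\in\C^2\times\C$, where $s=\ell$, they are defined by $g(\xi)+s=0$ and $g'(\xi)+s=0$. Here $g$ and $g'$ are the affine equations of $C$ and $C'$.

We mark the cusps, the nodes and the points with $\ell=0$ on $C$ and on $C'$, and match them compatibly with their types and with the components. At a cusp or a node, there is a local biholomorphism $\psi$ that respects the components and satisfies $g'\circ\psi=g$. There we use the map $(\xi,s)\mapsto(\psi(\xi),s)$. At a point with $\ell=0$, each surface has local coordinates $(s_1,s_2)$ in which $\ell=s_1s_2$ and $E$ is cut out by $s_1$. There we use the identity in these coordinates.

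The restrictions of these local maps to $C$ extend to a homeomorphism $C\to C'$ that is a diffeomorphism away from the singular points. Along the unmarked parts of the curves, $\ell$ is a submersion on each surface and cuts out the curve. Using tubular neighbourhoods with fibre coordinate $\ell$, we extend these maps to a diffeomorphism $(\widetilde V,C)\to(\widetilde V',C')$ of germs along the curves. Near each point of $C$, it extends to a local diffeomorphism of the blown-up space that preserves $E$. This holds by construction at the singular points, and by transversality to $E$ at the other points.

It remains to show that the induced homeomorphism $V\to V'$ is Lipschitz; the same argument then applies to its inverse. In a bounded part of any chart of the blowing-up, the distance in $\C^3$ between $s(1,\xi)$ and $s'(1,\xi')$ is comparable to
\[
|s-s'|+|s|\,|\xi-\xi'|.
\]
Under a local diffeomorphism preserving $E$, the new fibre coordinate and its derivative in $\xi$ are both $O(|s|)$. So this quantity grows by at most a bounded factor. By compactness of $C$, this settles all pairs of points with nearby images in $\P^2$. For the other pairs $x,x'$, the distance is comparable to $|x|+|x'|$, which also grows by at most a bounded factor.
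\end{proof}

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.
\bibitem{ArtalMemoir} E. Artal Bartolo, \emph{Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces}, Mem. Amer. Math. Soc. 109 (1994), no.~525.
\bibitem{ArtalSurvey} E. Artal Bartolo, \emph{Superisolated singularities and friends}, arXiv:2503.18176.
\bibitem{BG} L. Birbrair and A. Gabrielov, \emph{Ambient Lipschitz equivalence of real surface singularities}, arXiv:1707.04951.
\bibitem{Boyer} S. Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.
\bibitem{DM} P. Du Bois and F. Michel, \emph{The integral Seifert form does not determine the topology of plane curve germs}, J. Algebraic Geom. 3 (1994), 1--38.
\bibitem{EIO} C. Eyral, M. Ishikawa and M. Oka, \emph{Newton weighted-L\^e--Yomdin polynomials and $\mu$-Zariski pairs of surface singularities}, arXiv:2511.06939.
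\bibitem{EO} C. Eyral and M. Oka, \emph{$\mu^*$-Zariski pairs of surface singularities}, Nagoya Math. J., published online 2023.
\bibitem{GL} Y.-N. Gau and J. Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. 73 (1983), 165--188.
\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Singular algebraic curves}, Springer, 2018.
\bibitem{Luengo} I. Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. 90 (1987), 139--152.
\bibitem{Milnor} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.
\bibitem{NP} W. D. Neumann and A. Pichon, \emph{Lipschitz geometry does not determine embedded topological type}, arXiv:1506.03841.
\bibitem{Oka} M. Oka, \emph{On $\mu$-Zariski pairs of links}, arXiv:2203.10684.
\bibitem{OP} P. Orson and M. Powell, \emph{Mapping class groups of simply connected $4$-manifolds with boundary}, J. Differential Geom. (2025), arXiv:2207.05986.
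\bibitem{Saeki} O. Saeki, \emph{Theory of fibered $3$-knots in $S^5$ and its applications}, J. Math. Sci. Univ. Tokyo 6 (1999), 691--756.
\bibitem{Sampaio} J. E. Sampaio, \emph{Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. 22 (2016), 553--559.
\bibitem{Z1929} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. 51 (1929), 305--328.
\bibitem{Z1937} O. Zariski, \emph{The topological discriminant group of a Riemann surface of genus $p$}, Amer. J. Math. 59 (1937), 335--358.
\end{thebibliography}

\end{document}
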